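# The Bendixson–Dulac method counts the limit cycles of a generic polynomial vector field exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasull and Giacomini bounded the number of limit cycles of certain planar polynomial systems using radial Dulac functions. We sharpen their bound and show that their criterion can never apply to a field of degree $n$ with more than $(n-1)/2$ cycles. We then give a criterion, based on the same inequality, that determines the exact number of limit cycles in the whole plane from one rational function. We characterize the fields with hyperbolic equilibria for which this function exists. They form an open dense set in every degree. An extension gives sharp bounds when there are multiple cycles and saddle connections.

## 1. Known results

Let $X=(P,Q)$ be a real polynomial vector field of degree $n\ge1$, and let $N(X)$ be its number of limit cycles. For a function $V$ and $k>0$, put
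$$M_k[V]=PV_x+QV_y-kV\operatorname{div}X .$$

Suppose $X(0)=0$. Write $\dot r=R(r,\theta)$ in polar coordinates and define a polynomial $p$ by
$$p(r^2)=\frac1{2\pi r}\int_0^{2\pi}R(r,\theta)\,d\theta .$$
Theorem A of Gasull and Giacomini [1] assumes that $k$ and a polynomial $w(r)$ form a "Dulac pair" for $p$, and that a coefficientwise majorant of $M_k[w]$ is negative for $r>0$. It concludes that $N(X)\le m^+$, the number of non-negative roots of $w$. The authors observe that in all the cases they studied, the cycles were hyperbolic and nested, and there were at most $\lfloor n/2\rfloor$ of them.

The general form of the method goes back to Lloyd, Yamato and Cherkas [3–5]. Let $L(V)$ be the total number of holes of the connected components of $\{V\ne0\}$. Suppose that $M_k[V]$ does not change sign and vanishes only on a null set. Then, under mild finiteness assumptions on $V$, at most $L(V)$ limit cycles lie outside $\{V=0\}$ [2, Theorem 1.2].

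That theorem does not say that a suitable $V$ exists, or that the bound can be attained. In [2] it is remarked, on the evidence of an example, that a suitable $V$ "seems to exist". There are several related results.

- Exact counts have been obtained for particular systems, sometimes with a second Dulac function [6, 7].
- Local and regional converses of the criterion have been studied by Cherkas and his coauthors, by Amel'kin [8], and in [9].
- Graça and Zhong [10] showed, using rigorous numerical integration, that the number of cycles is computable for structurally stable inward-pointing fields on a disc.

I know of no earlier theorem that provides, for generic $X$, a rational $V$ on the whole plane giving the exact count.

## 2. New results

### 2.1. The radial criterion

The first theorem has weaker hypotheses and a stronger conclusion than Theorem A of [1]. It also proves that the limitations observed there always hold.

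**Theorem 1.** *Let $X(0)=0$, let $k>0$, and let $w(r)$ be a polynomial with $M_k[w]<0$ for $r>0$. Let $n^+$ be the number of distinct positive roots of $p$. Then every periodic orbit is hyperbolic and surrounds the origin, and*
$$N(X)\le n^+\le\min\{m^+,\lfloor (n-1)/2\rfloor\}.$$

### 2.2. An exact criterion and its converse

Put $\rho=(1+x^2+y^2)^{1/2}$. Identify $\mathbb R^2$ with the open upper hemisphere of $S^2$ by $(x,y)\mapsto(x_1,x_2,x_3)=(x,y,1)/\rho$. Let $\hat P,\hat Q$ be the homogenizations of $P,Q$ in degree $n$. The Poincaré compactification of $X$ is the field
$$Z=(\hat P,\hat Q,0)-a\,(x_1,x_2,x_3),\qquad a=x_1\hat P+x_2\hat Q .$$
It equals $\rho^{1-n}X$ on $\mathbb R^2$, and the equator $E=\{x_3=0\}$ is invariant. Put $\iota=1$ if $E$ contains no equilibrium, so that $E$ is a periodic orbit. Otherwise put $\iota=0$. Let $\sigma=n+1+2\iota$.

A *saddle connection* is a nonconstant orbit from a saddle to a saddle, possibly the same one. A *polycycle* is a closed chain of saddle connections, each starting where the previous one ends.

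Let $\mathcal S_n$ be the set of fields of degree $n$ for which all equilibria and periodic orbits of $Z$ are hyperbolic and every saddle connection lies in $E$. Sotomayor [11] proved that $\mathcal S_n$ is open and dense in the space of fields of degree $n$.

**Definition.** A *counting function* for $X$ is a rational function
$$V=\frac{F(x,y)}{(1+x^2+y^2)^j},\qquad j\ge0,\quad \deg F\le 2j+\sigma,$$
such that

1. $V$ and $\nabla V$ vanish at the saddles of $X$ in $\mathbb R^2$;
2. $M_1[V]<0$ at all other points of $\mathbb R^2$;
3. $\limsup_{\rho\to\infty}\rho^{-2n-2\iota}M_1[V]<0$.

**Theorem 2 (main theorem).** *Suppose that the equilibria of $Z$ are hyperbolic.*

*(a) The field $X$ has a counting function if and only if $X\in\mathcal S_n$.*

*(b) For every counting function $V$,*
$$N(X)=L(V)-\iota .$$
*More precisely, each component of $\{V\neq0\}$ has at most one hole. When $\iota=1$, one component with a hole is a neighbourhood of infinity and contains no cycle. Every other component with a hole contains exactly one limit cycle. That cycle is hyperbolic, attracting if $V<0$ and repelling if $V>0$. The field $X$ has no other periodic orbits.*

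For example, the cubic system $\dot r=r(1-r^2)$, $\dot\theta=1+r^2$ has $\iota=1$. The function $V=r^6-3r^2+1$ gives $M_1[V]=-2(r^4-r^2+1)^2$ and $L(V)=2$, so $N(X)=1$.

**Corollary 3.** *In every degree $n$, an open dense set of fields has counting functions. The Hilbert number $H(n)=\sup_{\deg X=n}N(X)$ equals the supremum of $L(V)-\iota$ over all counting functions of fields of degree $n$ whose compactifications have hyperbolic equilibria.*

Thus the new criterion reaches every number of cycles that persists on an open set of fields. The preprint [13] gives $H(12m)\ge m^4$ for $m\ge2$, whereas the radial criterion stops at $(n-1)/2$.

For fixed $X$ and $j$, conditions 1–3 define a convex semialgebraic set of polynomials $F$. If $X$ has rational coefficients, quantifier elimination decides whether this set is empty. So for $X\in\mathcal S_n$, a search over $j$ finds $N(X)$ without integrating any orbit.

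Allowing $M_1[V]$ to vanish at the saddles is essential.

**Proposition 4.** *For every $m\ge1$ there is a nonempty open set of fields of degree $4m+1$, without limit cycles, for which every $C^1$ function $V$ with $M_k[V]$ nowhere zero, for some $k>0$, has $L(V)\ge m^2$.*

### 2.3. Multiple cycles and saddle connections

Take divergences on $S^2$ with respect to the standard area, and put
$$h=\operatorname{div}Z+(1-2\iota)a,\qquad \mathcal Lv=Zv-hv .$$
Let $D\subset S^2$ be a compact surface, not necessarily connected, whose boundary is smooth and transverse to $Z$. We allow $D=S^2$. Let $\Sigma$ be the set of saddles in $D\setminus E$.

A *certificate on $D$* is a smooth function $v$ on $S^2$ such that
$$v=dv=0\ \text{ on }\Sigma,\qquad \mathcal Lv<0\ \text{ on }D\setminus\Sigma .$$
Let $\nu(v)$ be the number of components $U$ of $D\cap\mathbb R^2\cap\{v\ne0\}$ with both of the following properties:

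- the closure of $U$ in $S^2$ contains no sink or source and, if $\iota=1$, does not contain $E$;
- $U$ contains no point of $\partial D$ at which $-vZ$ points out of $D$.

A *collar* is a closed annulus $K\subset S^2$ with smooth coordinates $(\theta,s)\in(\mathbb R/2\pi\mathbb Z)\times[-\delta,\delta]$ such that $Zs\neq0$ on $\partial K$. It has *order $0$* if $Zs\ne0$ on $K$. It has *order $m\ge2$* if $Z\theta>0$ on $K$ and, for some $\kappa>0$, the function $f=Zs/Z\theta$ satisfies
$$|\partial_s^if|<\tfrac17\kappa^{i-1}\quad(1\le i<m),\qquad |\partial_s^mf|>8^m\,m!\,\kappa^{m-1}\qquad\text{on }K. \tag{1}$$
A collar is *algebraic* if $s$ is a polynomial and $\theta$ is the argument of a complex-valued polynomial. In that case (1) consists of inequalities between rational functions.

**Theorem 5.** *Suppose that the equilibria of $Z$ are hyperbolic.*

*(a) Let $K_1,\dots,K_l$ be disjoint collars of orders $m_1,\dots,m_l$, and let $v$ be a certificate on $D=S^2\setminus\bigcup\operatorname{int}K_i$. Then the number of periodic orbits of $X$, counted with multiplicity, is at most*
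$$\nu(v)+\sum_{K_i\cap\mathbb R^2\ne\emptyset}m_i .$$

*(b) Such data exist if and only if $Z$ has no polycycle. In that case the collars can be chosen algebraic and $v$ polynomial. Unless $E$ is a non-hyperbolic periodic orbit, they can also be chosen so that the bound in (a) is an equality.*

**Scope and sources of ideas.** Theorems 2 and 5 do not cover non-hyperbolic equilibria. They give no bound on the degree of the certificate, and hence no bound on $H(n)$.

The averaging in Section 5 adapts Massera's construction of Lyapunov functions [14]. Placing all saddles on one level is suggested by energy functions for Morse–Smale flows [15]. The denominator is used as in the rational Lyapunov functions of [16]. Lemma 9 follows Lloyd's use of derivatives of the return map [3].

## 3. Proof of Theorem 1

Let $\gamma$ be a periodic orbit. It avoids the origin, so $w\exp(-k\int_0^t\operatorname{div}X)$ is strictly decreasing along it. Hence
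$$w\cdot\Big(\exp\big(-k\textstyle\oint_\gamma\operatorname{div}X\,dt\big)-1\Big)<0$$
at each point of $\gamma$. So $\gamma$ is hyperbolic and lies in a ring $\{r\in I\}$, where $I$ is a component of $\{r>0:w(r)\ne0\}$.

Put $g=|w|^{-1/k}$. On each such ring, $\operatorname{div}(gX)=-gM_k[w]/(kw)$ has a strict sign. The flux of $gX$ through the circle of radius $r$ is
$$\Psi(r)=2\pi r^2p(r^2)g(r),$$
so $\Psi$ is strictly monotone on $I$.

The flux through a periodic orbit is zero. By the divergence theorem, $\gamma$ surrounds the origin and is the only periodic orbit in its ring. For the same reason, $\Psi$ has opposite signs on circles of the ring lying inside and outside $\gamma$. So $p(r^2)$ has a root in $I$, which proves $N(X)\le n^+$.

At a positive root of $w$ we have $Rw'<0$ for all $\theta$, so $p(r^2)\ne0$ there. Each interval $I$ contains at most one root of $p(r^2)$. If $w(0)\ne0$, the first interval contains none, because $\Psi(0+)=0$. Thus $n^+\le m^+$. Finally, $p\not\equiv0$ and $2\deg p\le n-1$. ∎

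## 4. What a certificate implies

In Sections 4 and 5, $D$ is as in Section 2.3, and we assume only that the equilibria in $D$ are hyperbolic. In particular, these sections apply to trapping regions in the plane with no assumption at infinity.

An *attractor* means a hyperbolic sink or a hyperbolic attracting periodic orbit. A *repeller* is an attractor of $-Z$. Replacing $(Z,h,v)$ by $(-Z,-h,-v)$ leaves $\mathcal Lv$ unchanged, so every statement has a time-reversed version.

Let $\phi_t$ be the flow of $Z$, and put
$$T_tu(z)=u(\phi_tz)\exp\Big(-\int_0^th(\phi_\tau z)\,d\tau\Big).$$
This is a one-parameter group of operators, and
$$\partial_tT_tu=T_t\mathcal Lu=\mathcal LT_tu. \tag{2}$$

We need three properties of $h$.

- **(H1)** On every periodic orbit, $\oint h\,dt$ is a positive multiple of $\oint\operatorname{div}Z\,dt$.
- **(H2)** At an equilibrium off $E$, $h$ is the sum of the eigenvalues.
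- **(H3)** At an equilibrium on $E$, $h$ is the eigenvalue along $E$.

Indeed, off $E$ we have $a=-Z\log|x_3|$, which gives (H2) and gives (H1) for orbits other than $E$. On $E$ write $Z=b(\theta)\partial_\theta$. Then $\operatorname{div}Z=b'-a$ and $h=b'-2\iota a$ on $E$. If $\iota=0$, this gives (H3). If $\iota=1$, then $\oint_E b'\,dt=\oint_E (b'/b)\,d\theta=0$, so $\oint_Eh\,dt=2\oint_E\operatorname{div}Z\,dt$.

In particular, $h<0$ at sinks and $h>0$ at sources.

**Lemma 6.** *If $D\setminus E$ contains no saddle connection, then $D$ contains no polycycle, and every half-orbit contained in $D$ tends to an equilibrium or a periodic orbit.*

*Proof.* A saddle cannot have both a stable and an unstable separatrix in $E$. So every polycycle contains a connection off $E$, and there is no polycycle in $D$.

By the Poincaré–Bendixson theorem, a limit set that is neither an equilibrium nor a periodic orbit consists of equilibria and orbits joining them. These equilibria must be saddles, and the limit set contains a stable and an unstable separatrix of each. There are finitely many saddles, so it would contain a polycycle. ∎

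**Lemma 7.** *Let $v$ be a certificate on $D$.*

*(i) All periodic orbits in $D$ are hyperbolic. We have $v<0$ on the attractors in $D$ and $v>0$ on the repellers in $D$.*

*(ii) There is no saddle connection in $D\setminus E$.*

*(iii) Let $U$ be a component of $D\cap\mathbb R^2\cap\{v<0\}$. Either all forward orbits from $U$ leave $D$, or they all stay in $U$ and tend to one and the same attractor.*

*(iv) The number of periodic orbits contained in $D\cap\mathbb R^2$ is $\nu(v)$.*

*Proof.* By (2), for $z\in D\setminus\Sigma$ the function $t\mapsto T_tv(z)$ is strictly decreasing while the orbit stays in $D$.

(i) At every point $z$ of a periodic orbit in $D$, this gives
$$v(z)\big(e^{-\oint h\,dt}-1\big)<0.$$
Now apply (H1). At an equilibrium in $D\setminus\Sigma$ we have $\mathcal Lv=-hv<0$, so $v$ has the sign of $h$.

(ii) Let $z\in D\setminus(E\cup\Sigma)$, and suppose that its forward orbit stays in $D$ and tends to a saddle $q$. We claim that $v(z)>0$. Let $\lambda>0>-\mu$ be the eigenvalues at $q$.

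If $q\in\Sigma$, then $v=O(\operatorname{dist}(\cdot,q)^2)$ and $h(q)=\lambda-\mu$. For every $\varepsilon>0$,
$$|T_tv(z)|\le C_\varepsilon\, e^{-2(\mu-\varepsilon)t}e^{(\mu-\lambda+\varepsilon)t}=C_\varepsilon\, e^{-(\lambda+\mu-3\varepsilon)t}.$$
So $T_tv(z)$ decreases strictly to $0$, and $v(z)>0$.

If $q\in E$, then $E$ is the unstable direction at $q$, because $z\notin E$. By (H3), $h(q)>0$, so $v(q)>0$. Hence $v(z)>T_tv(z)>0$ for large $t$. This proves the claim.

By time reversal, $v(z)<0$ if the backward orbit of $z$ stays in $D$ and tends to a saddle. A point of a saddle connection in $D\setminus E$ would satisfy both inequalities.

(iii) By monotonicity, a forward orbit from $U$ stays in $U$ as long as it stays in $D$. If it stays forever, Lemma 6 applies. Its limit is not a saddle, by the claim above. Its limit is not a repeller, since the orbit would then lie on the repeller, where $v>0$. So it tends to an attractor.

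Let $D'$ be the component of $D$ containing $U$. An orbit that leaves $D'$ never returns, because each boundary circle separates $S^2$ and is crossed in only one direction. Therefore $U$ is partitioned into relatively open sets: the points whose forward orbits leave $D'$, and the intersections of $U$ with the basins of the attractors in $D'$. Since $U$ is connected, only one of these sets is nonempty.

(iv) By (i), every periodic orbit in $D\cap\mathbb R^2$ lies in a component $U$ of $D\cap\mathbb R^2\cap\{v\neq0\}$. By time reversal it suffices to consider components with $v<0$.

The first alternative in (iii) holds exactly when $U$ contains a point of $\partial D$ where $Z$ points outward. In that case $U$ contains no periodic orbit.

In the second alternative, let $A$ be the attractor. Then $\overline U$ contains $A$ and contains no other attractor or repeller. If $A$ is a sink or is $E$, then $U$ contains no periodic orbit. Otherwise $A$ is a periodic orbit in $\overline U\cap\mathbb R^2\cap\{v<0\}$. It therefore lies in $U$, and it is the only periodic orbit there. The components of this last kind are exactly those counted by $\nu(v)$. ∎

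## 5. Existence of certificates

**Lemma 8.** *Suppose that all periodic orbits in $D$ are hyperbolic and that $D\setminus E$ contains no saddle connection. Then some polynomial in $x_1,x_2,x_3$ is a certificate on $D$.*

*Proof.* Call $z\in D$ *good* if there is a smooth function $u$, vanishing near $\Sigma$, with $\mathcal Lu\le0$ on $D$ and $\mathcal Lu(z)<0$. Taking a large multiple of a finite sum of such functions gives the following.

> $(*)$ If $C$ is a compact set of good points and $u_0$ is smooth, there is a smooth $u$, vanishing near $\Sigma$, with $\mathcal Lu\le0$ on $D$ and $\mathcal L(u_0+u)<0$ on $C$.

Steps 1–3 show that every point of $D\setminus\Sigma$ is good. By (2), for smooth $\beta$ and $t>0$,
$$u=-\int_0^tT_\tau\beta\,d\tau\quad\text{satisfies}\quad\mathcal Lu=\beta-T_t\beta. \tag{3}$$
If $\beta$ vanishes near $\Sigma$, so does $u$.

*Step 1: points whose forward orbit leaves $D$.* Suppose $\phi_tz\notin D$. Take $\beta\ge0$ supported off $D$ with $\beta(\phi_tz)>0$. Then (3) shows that $z$ is good.

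*Step 2: points tending to an attractor $A\subset D$.* Take $0\le\beta\le1$, equal to $1$ near $A$ and with compact support in the basin of $A$. The flow converges to $A$ uniformly on the compact set $C=\operatorname{supp}\beta\cup\{z\}$.

By (H1)–(H3), there are $t_0,c>0$ such that $\int_0^{t_0}h\circ\phi_\tau\,d\tau\le-c$ near $A$. Hence $T_t\beta\to+\infty$ uniformly on $C$. For large $t$ we get $\beta-T_t\beta<0$ on $C$. Off $C$ we have $\beta-T_t\beta=-T_t\beta\le0$. So $z$ is good.

By Lemma 6 and the hypotheses, these two steps and their time reversals cover every point of $D\setminus(E\cup\Sigma)$.

*Step 3: the remaining points of $E\cap D$.* Let $z\in E\cap D$ be a point not covered so far. Then its orbit lies in $D$ and both of its limit sets are saddles. After reversing time if necessary, $z$ tends to a saddle $q$ whose stable direction is along $E$. We allow $z=q$.

Take coordinates $(\xi,\eta)$ near $q$, with $\eta=x_3$ and with $\{\xi=0\}$ the local unstable manifold. Near $q$ we have $\xi\,Z\xi\le0$, and $h<0$ by (H3). Let $\chi\ge0$ be a bump function with small support, equal to $1$ near $0$, with $\xi\chi'(\xi)\le0$. For $u_0=-\chi(\xi)\chi(\eta)$,
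$$\mathcal Lu_0=h\chi(\xi)\chi(\eta)-\chi'(\xi)\chi(\eta)\,Z\xi-\chi(\xi)\chi'(\eta)\,Z\eta .$$
The first two terms are non-positive. The third is supported in a compact set $C$ disjoint from $E\cup\Sigma$. Also $\mathcal Lu_0<0$ near $q$.

By (2), for large $t$ the function $\mathcal LT_tu_0$ is negative at $z$ and non-positive off $\phi_{-t}(C)$. The compact set $D\cap\phi_{-t}(C)$ avoids $E\cup\Sigma$, so it consists of good points. Since $T_tu_0$ vanishes near $\Sigma$, applying $(*)$ to it shows that $z$ is good.

*Step 4: a smooth certificate.* At each $q\in\Sigma$ choose coordinates in which the linear part of $Z$ is $\lambda\xi\partial_\xi-\mu\eta\partial_\eta$, with $\lambda,\mu>0$. Let $v_0$ be a smooth function equal to $\eta^2-\xi^2$ near each such $q$. By (H2),
$$\mathcal Lv_0=-(\lambda+\mu)(\xi^2+\eta^2)+O\big(|(\xi,\eta)|^3\big).$$
Apply $(*)$ to $v_0$ and to the complement in $D$ of a small open neighbourhood of $\Sigma$. This gives a certificate $v$ with
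$$\mathcal Lv\le-c\,\Delta^2\quad\text{on }D \tag{4}$$
for some $c>0$. Here $\Delta=\operatorname{dist}(\cdot,\Sigma)$, or $\Delta=1$ if $\Sigma$ is empty.

*Step 5: a polynomial certificate.* If $u=du=0$ on $\Sigma$, then $|u|\le C\|u\|_{C^2}\Delta^2$ and $|du|\le C\|u\|_{C^2}\Delta$. Since also $|Z|\le C\Delta$, we obtain
$$|\mathcal Lu|\le C'\|u\|_{C^2}\Delta^2. \tag{5}$$
Choose polynomials $v_i\to v$ in $C^2(S^2)$. Their 1-jets on the finite set $\Sigma$ tend to zero. Subtracting interpolating polynomials that depend linearly on these jets, we may assume $v_i=dv_i=0$ on $\Sigma$. By (4), and (5) applied to $v_i-v$, the polynomial $v_i$ is a certificate for large $i$. ∎

## 6. Proofs of Theorem 2, Corollary 3 and Proposition 4

**Counting functions as certificates.** On $\mathbb R^2$ the spherical area form is $\rho^{-3}dx\,dy$, and $a=Z\log\rho$. Hence
$$\operatorname{div}Z=\rho^{1-n}\operatorname{div}X-(n+2)a,\qquad h=\rho^{1-n}\operatorname{div}X-\sigma a .$$
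It follows that
$$M_1[\rho^\sigma v]=\rho^{2n+2\iota}\,\mathcal Lv. \tag{6}$$
Also $Z(-z)=(-1)^nZ(z)$ and $h(-z)=(-1)^{n+1}h(z)$. So for $v^*(z)=(-1)^{n+1}v(-z)$ we have
$$\mathcal Lv^*(z)=(\mathcal Lv)(-z). \tag{7}$$

Let $V=F/\rho^{2j}$ with $\deg F\le2j+\sigma$. Then $v=\rho^{-\sigma}V$ extends to $S^2$ as the homogenization of $F$ in degree $2j+\sigma$. This degree has the parity of $n+1$. Thus $v^*=v$, and $\mathcal Lv$ is even. By (6), $V$ is a counting function if and only if $v$ is a certificate on $S^2$. In particular, condition 3 says exactly that $\mathcal Lv<0$ on $E$.

**Proof of Theorem 2(a).** If a counting function exists, Lemma 7(i) and (ii) give $X\in\mathcal S_n$.

Conversely, let $X\in\mathcal S_n$. Lemma 8 gives a polynomial certificate $v$ on $S^2$. By (7), $v+v^*$ is also a certificate, and all its monomials have degree congruent to $\sigma$ modulo $2$. Multiply them by suitable powers of $x_1^2+x_2^2+x_3^2$ to obtain a homogeneous polynomial of some degree $2j+\sigma$. This does not change the function on $S^2$, and it yields a counting function.

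**Proof of Theorem 2(b).** By Lemma 7(i), all periodic orbits are hyperbolic, avoid $\{V=0\}$, and have the stated stability. Let $U$ be a component of $\{V<0\}$; the case $V>0$ follows by time reversal. By Lemma 7(iii), $U$ is positively invariant, and all its points tend to one attractor $A$ of $Z$.

Choose a small neighbourhood $W$ of $A$ on which $v<0$. We can arrange that $W^+=W\cap\mathbb R^2$ is a disc or half-disc if $A$ is a point, and an annulus if $A$ is periodic. Since $W^+$ is connected and meets $U$, it lies in $U$.

The flow deforms every loop in $U$, within $U$, into $W^+$. So $H_1(W^+)\to H_1(U)$ is onto. The rank of $H_1(U)$ is the number of holes of $U$. Thus $U$ has no hole if $A$ is a point, and at most one hole if $A$ is periodic.

If $A$ is periodic, the core circle of $W^+$ surrounds an equilibrium. For $A\ne E$ this is index theory. For $A=E$ it holds because $Z$ has an equilibrium and, by symmetry, has one in $\mathbb R^2$. This equilibrium does not tend to $A$, so it is not in $U$. Hence $U$ has exactly one hole.

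If $A$ is periodic and $A\ne E$, then $A$ is the unique periodic orbit in $U$. In all other cases $U$ contains none. Finally, if $\iota=1$, then $v\ne0$ on $E$. So exactly one component of $\{V\ne0\}$ is a neighbourhood of infinity, and it is the only component whose attractor or repeller is $E$. ∎

**Proof of Corollary 3.** The first assertion follows from Theorem 2(a) and Sotomayor's theorem. Theorem 2(b) gives $L(V)-\iota\le H(n)$.

For the reverse inequality, let $m\le H(n)$ be finite. Gasull and Santana [12, Proposition 2] proved that some field of degree $n$ has at least $m$ hyperbolic limit cycles. These cycles persist under a small perturbation into $\mathcal S_n$. A counting function of the perturbed field has $L(V)-\iota\ge m$. ∎

**Proof of Proposition 4.** Put
$$f_0(x)=\prod_{i=0}^m(x-2i),\qquad f_1(x)=\prod_{i=1}^m(x-2i+1),\qquad f=-f_0f_1(1+Cf_1^2),$$
with $C>0$, and consider $\dot x=f(x)$, $\dot y=f(y)$.

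The equilibria are the integer points of $[0,2m]^2$. Those with two even coordinates are sinks, those with two odd coordinates are sources, and the others are saddles. At the odd roots, $f'$ does not depend on $C$. At the even roots, $f'\to-\infty$ as $C\to\infty$. Fix $C$ so large that every saddle has negative divergence.

There are no periodic orbits and no saddle connections. The sinks, saddles and unstable separatrices form a connected grid $\Gamma$ with $m^2$ bounded faces, each containing a source.

This field and all nearby fields of degree $4m+1$ satisfy $\dot r<0$ on and outside a fixed large circle. Inside that circle the field is structurally stable, by the Andronov–Pontryagin theorem. So all nearby fields have no cycles and have such a grid, with the same signs of the divergence at the equilibria.

Suppose that $M_k[V]$ has no zero for one of these fields. Replacing $V$ by $-V$ if necessary, assume $M_k[V]<0$. At each equilibrium, $V$ then has the sign of the divergence. The set $\{V<0\}$ is open and positively invariant, so it contains $\Gamma$. It contains no source. Its component containing $\Gamma$ therefore has at least $m^2$ holes. ∎

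## 7. Proof of Theorem 5

The multiplicity of a periodic orbit is the order of the corresponding zero of $\Pi-\mathrm{id}$, where $\Pi$ is a return map.

**Lemma 9.** *A collar of order $m$ contains at most $m$ periodic orbits, counted with multiplicity.*

*Proof.* The case $m=0$ is clear. For $m\ge2$ put $t=\theta/2\pi$ and $y=\kappa s$. The orbits solve an equation $\dot y=g(t,y)$ of period $1$. By (1), the derivatives $g_i=\partial_y^ig$ satisfy
$$|g_i|\le1\quad(1\le i<m),\qquad |g_m|>8^mm!.$$

Solutions do not cross. So the initial values whose solutions stay in the interior of the collar for $0\le t\le1$ form an open interval. The time-one map $\Pi$ is increasing on this interval, and the periodic orbits in the collar correspond to its fixed points.

Let $y_j(t)$ be the $j$-th derivative of the solution with respect to its initial value. Faà di Bruno's formula gives
$$\dot y_j=\sum_{\mathcal P}g_{|\mathcal P|}\prod_{B\in\mathcal P}y_{|B|},$$
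where $\mathcal P$ runs over the partitions of $\{1,\dots,j\}$. Counting permutations by their cycles gives
$$\sum_{\mathcal P}\prod_{B\in\mathcal P}(|B|-1)!=j!.$$

We have $e^{-t}\le y_1\le e^t$. We claim that $|y_j|\le(j-1)!\,e^{jt}$ for $j<m$. For $2\le j<m$, induction gives
$$|\dot y_j|\le|y_j|+\big(j!-(j-1)!\big)e^{jt},\qquad y_j(0)=0,$$
and Gronwall's inequality proves the claim.

For $j=m$, separate the partitions with one block and with $m$ blocks. This gives
$$y_1\,\frac{d}{dt}\Big(\frac{y_m}{y_1}\Big)=g_my_1^m+\omega,\qquad|\omega|\le m!\,e^m .$$
Since $8>e^2$, we have $|g_m|y_1^m>m!\,e^m$. So $y_m/y_1$ is strictly monotone. It starts at $0$, and hence $\Pi^{(m)}=y_m(1)$ never vanishes. By Rolle's theorem, $\Pi-\mathrm{id}$ has at most $m$ zeros counted with multiplicity. ∎

**Lemma 10.** *Let $\gamma$ be a periodic orbit of finite multiplicity $m\ge2$, or a smooth circle transverse to $Z$, in which case put $m=0$. Every neighbourhood of $\gamma$ contains an algebraic collar of order $m$ with $\gamma$ in its interior.*

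*Proof.* Take tubular coordinates $(\theta,s)$ with $\gamma=\{s=0\}$. For a transverse circle, a thin annulus $\{|s|\le\delta\}$ is a collar of order $0$.

For a periodic orbit we may assume $Z\theta>0$, and we use the usual normal form reduction. Suppose that $f=g(\theta)s^j+O(s^{j+1})$, starting with $j=1$. Let $\bar g$ be the mean of $g$, and let $G$ be a periodic primitive of $g-\bar g$. Replace $s$ by $se^{-G}$ if $j=1$, and by $s-Gs^j$ if $j\ge2$. Then
$$f=\bar gs^j+O(s^{j+1}).$$
The return map is $e^{2\pi\bar g}s+O(s^2)$ if $j=1$, and $s+2\pi\bar gs^j+O(s^{j+1})$ if $j\ge2$. So $\bar g=0$ while $j<m$, and we can pass to $j+1$. We arrive at $f=cs^m+O(s^{m+1})$ with $c\neq0$.

Choose $\kappa>0$ with $8^m\kappa^{m-1}<|c|$. Then (1) holds on $\gamma$, and hence on $\{|s|\le\delta\}$ for small $\delta$. Also $f\ne0$ for $s=\pm\delta$. This gives a collar of order $m$.

In both cases, approximate $e^{i\theta}$ and $s$ by polynomials in the $C^{m+1}$ norm on a slightly larger closed annulus. For a close approximation, the argument of the first polynomial and the second polynomial are again coordinates. Their range contains $(\mathbb R/2\pi\mathbb Z)\times[-\delta,\delta]$. The preimage of this set is an annulus close to the original collar, with $\gamma$ in its interior. The collar conditions are strict inequalities in derivatives of order at most $m+1$ of the coordinates, so they persist. ∎

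For the last lemma, let $\mathcal R$ be the chain recurrent set of $Z$. We use three standard facts from Conley's theory [17]. For smoothness in (C3), see [18, 19].

- **(C1)** The set $\mathcal R$ is compact and invariant, and each of its points is chain recurrent for the flow restricted to $\mathcal R$.
- **(C2)** For a flow on a compact metric space, call a compact set $W$ *trapping* if $\phi_t(W)\subset\operatorname{int}W$ for all large $t$. The boundary of a trapping set contains no chain recurrent point.
- **(C3)** There is a smooth function $\Lambda$ with $Z\Lambda\le0$ everywhere and $Z\Lambda<0$ off $\mathcal R$.

The description of $\mathcal R$ below is of a known type (compare [20]); we include the argument.

**Lemma 11.** *Suppose that $Z$ has hyperbolic equilibria and no polycycle. Then it has finitely many periodic orbits, each of finite multiplicity. Moreover, there are finitely many disjoint circles, transverse to $Z$, whose union meets every saddle connection.*

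*Proof.* A nonperiodic orbit with a regular point in one of its limit sets crosses some transversal segment twice. The orbit arc between consecutive crossings, together with the piece of segment between them, bounds a trapping set. A nonconstant orbit tending to a sink, or coming from a source, also meets the boundary of a trapping set. By (C2), every orbit in $\mathcal R$ is therefore an equilibrium, a periodic orbit or a saddle connection.

Let $q$ be a saddle with no unstable separatrix in $\mathcal R$. Near $q$, the set $\mathcal R$ lies in the local stable manifold, since otherwise orbits of $\mathcal R$ would accumulate on an unstable separatrix. A short closed arc of the stable manifold around $q$ thus meets $\mathcal R$ in a trapping set for the restricted flow. By (C1) and (C2), no stable separatrix of $q$ lies in $\mathcal R$.

Consequently every saddle connection in $\mathcal R$ is followed by another one in $\mathcal R$. There are finitely many saddles and no polycycles, so $\mathcal R$ contains no saddle connection. Thus $\mathcal R$ consists of the equilibria, which are isolated in it, and the union $\Gamma$ of the periodic orbits. In particular $\Gamma$ is compact.

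Return maps are analytic. So each periodic orbit either has finite multiplicity and is isolated, or lies in the interior of $\Gamma$. The union of the orbits of the second kind is open and closed in $S^2$. It is not all of $S^2$, because $Z$ has an equilibrium. Hence it is empty, and by compactness there are finitely many periodic orbits.

The function $\Lambda$ of (C3) is constant on each periodic orbit, so $\Lambda(\mathcal R)$ is finite. It decreases strictly along each of the finitely many saddle connections. For each connection, choose a value outside $\Lambda(\mathcal R)$ that $\Lambda$ takes on it. The components of the corresponding level sets are the required circles. ∎

**Proof of Theorem 5.** A circle transverse to $Z$ separates $S^2$ and is crossed in only one direction. So it meets no periodic orbit and no polycycle.

(a) Every periodic orbit lies in $D$ or in one collar. Apply Lemma 7(i), Lemma 7(iv) and Lemma 9.

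(b) Suppose the data exist. Collars contain no equilibria, so a polycycle would lie in $D$. This is impossible by Lemma 7(ii) and Lemma 6.

Conversely, suppose that there is no polycycle. By Lemmas 10 and 11, we can choose disjoint algebraic collars of two kinds:

- one around each non-hyperbolic periodic orbit of $Z$, of order equal to its multiplicity;
- one of order $0$ around each circle from Lemma 11.

Take them so thin that they avoid all hyperbolic periodic orbits, and that the collar of each periodic orbit other than $E$ avoids $E$.

The remaining surface $D$ contains no saddle connection, and all its periodic orbits are hyperbolic. Lemma 8 gives a polynomial certificate $v$ on $D$. By Lemma 7(iv), $\nu(v)$ is the number of hyperbolic limit cycles of $X$.

Unless $E$ is a non-hyperbolic periodic orbit, the collars of positive order that meet $\mathbb R^2$ are exactly those around the multiple cycles of $X$. The bound in (a) is then an equality. ∎
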